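\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Weak laws in geometric probability\\ for singular distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Penrose--Yukich weak law of large numbers to samples without a density. The density is replaced by a necessary and sufficient condition on magnifications of the underlying law. For similarity-invariant functionals we then treat every law that is absolutely continuous with respect to a self-similar measure, allowing arbitrary overlaps. The weak law always holds in logarithmic mean, and in the non-lattice case it holds outside a set of sample sizes of logarithmic density zero. It holds along all sample sizes if the measure has full dimension, or has no dimension drop and non-lattice weights. It fails for the Cantor distribution. The results apply to the minimal spanning tree and the $k$-nearest neighbors graph.
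\end{abstract}

\section{Introduction}

Many statistics of a random point set in $\R^d$ are sums of contributions, one from each point, determined by the points nearby. Examples are the number of leaves of the minimal spanning tree (MST) and the number of components of the $k$-nearest neighbors graph. Let $X_1,X_2,\ldots$ be independent with law $\mu$, let $\X_n=\{X_1,\ldots,X_n\}$, and let $\Po_\tau$ be a homogeneous Poisson process of intensity $\tau$. The basic law of large numbers (LLN) for such sums is due to Penrose and Yukich \cite{PY}.

\begin{theo}\label{old}
Let $\mu$ have density $f$. Let $\xi\ge0$ be translation invariant and stabilize on each $\Po_\tau$, in the sense of \cite{PY}, with limit $\xi_\infty$. If $q\in\{1,2\}$ and the summands below are bounded in $L^p$ for some $p>q$, then
\begin{equation}\label{py}
\frac1n\sum_{i=1}^n\xi(n^{1/d}X_i;n^{1/d}\X_n)\to\int E[\xi_\infty(\Po_{f(x)})]f(x)\,dx\quad\text{in }L^q .
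\end{equation}
\end{theo}

Laws with a singular component are left open in Remark (e) of \cite[Section 2.2]{PY}. Penrose \cite{Pe} added test functions and almost sure convergence, keeping the density. Penrose and Yukich \cite{PY2} allowed densities on a $C^1$ submanifold, for continuous scores determined by finitely many nearest neighbors or by a fixed neighborhood. Lim, Bobrowski and Skraba \cite{LBS} treat topological statistics on triangulated spaces. In all these settings the sample is locally a homogeneous Poisson process on a linear subspace.

Work on other singular laws has concentrated on total lengths. Steele \cite{St} showed that a singular component does not affect the leading term of the MST length, and Schweinhart \cite{Sc} found its order of magnitude for Ahlfors regular laws. Lalley \cite{La} obtained exact asymptotics for shortest paths through samples from separated self-similar laws.

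Our aim is a counterpart of Theorem \ref{old} for singular laws. Theorem \ref{gen} contains Theorem \ref{old} and identifies the condition on $\mu$ that is needed. Theorem \ref{graph} applies it to graphs. The main result is Theorem \ref{ss}, in which Lebesgue measure is replaced by an arbitrary self-similar measure, with no separation condition.

The closest geometric result is due to B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW}. They prove that the magnifications of any self-similar measure equidistribute when averaged over all radii. A sample of size $n$, however, sees only the radius at which a ball has mass about $1/n$, and this radius varies from point to point. We prove equidistribution in windows starting at any prescribed mass, and then use self-similarity again to remove the averaging.

\section{Main Results}

\subsection{Terminology}

Throughout, $\mu$ is a non-atomic probability measure on $\R^d$ and $B(x,r)$ is a closed ball. Radon measures, and locally finite point sets viewed as counting measures, carry the vague topology. We write $\Lambda u$ for $\int u\,d\Lambda$ and $\Rightarrow$ for convergence in distribution. For a random Radon measure $M$, let $\Po_M$ be the Cox process which, given $M$, is Poisson with intensity measure $M$.

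A \emph{score} is a real, measurable, translation-invariant function $\xi(x;\X)$, defined for finite $\X$ and $x\in\X$. Write $\xi(\cS)=\xi(0;\cS\cup\{0\})$. Given measurable scale functions $r_n:\R^d\to(0,\infty)$, put
\[
\Y_{n,i}=\Big\{\frac{X_j-X_i}{r_n(X_i)}:j\le n,\ j\neq i\Big\},\qquad
H_n^\xi=\sum_{i=1}^n\xi(\Y_{n,i}),
\]
\[
M_n(x)=n\mu(x+r_n(x)\,\cdot\,),
\]
and $\Y_n=\Y_{n,1}$. The sum in (\ref{py}) corresponds to $r_n=n^{-1/d}$. If $\xi$ is scale invariant, $H_n^\xi$ does not depend on $r_n$.

Call $\xi$ \emph{stable} at a locally finite $\cS$ if $\xi(\cS_j)$ tends to a finite limit $\xi_\infty(\cS)$ whenever finite sets $\cS_j$ tend to $\cS$. More generally, call $\xi$ \emph{approximately stable} on $\Po_M$, with measurable limit $\xi_\infty$, if for each $\eps>0$ some score $\eta$ is almost surely stable at $\Po_M$ and satisfies
\[
\limsup_n P[|\xi(\Y_n)-\eta(\Y_n)|>\eps]\le\eps,\qquad
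P[|\xi_\infty(\Po_M)-\eta_\infty(\Po_M)|>\eps]\le\eps .
\]

Let $G$ denote the MST or the undirected $k$-nearest neighbors graph, with ties broken by any measurable rule. On an infinite set, the MST means the forest of Aldous and Steele \cite{AS}. Thus $\{x,y\}$ is an edge if $x$ and $y$ lie in different components under links shorter than $|x-y|$, and one of these components is finite. Let $K^G$ be the number of components of $G$. Let $V^G_\psi=\sum_x\psi(x;G)$, where $\psi$ is a function of the isomorphism type of the rooted graph ball of some fixed radius about $x$. This includes the number of vertices of a given degree and the subgraph counts of \cite{PY}.

Finally, let $S_i$ be finitely many contracting similarities of $\R^d$ with ratios $\rho_i$ and no common fixed point. Let $(p_i)$ be a positive probability vector. The associated \emph{self-similar measure} is the probability measure $\nu=\sum_ip_iS_i\nu$. It is the law of
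\[
Y=\lim_{k\to\infty}S_{\omega_1}\cdots S_{\omega_k}(0),
\]
where the $\omega_k$ are independent with law $(p_i)$. Let $\sigma$ be the shift on $\omega$, and put
\[
g=\log\frac{dS_{\omega_1}\nu}{d\nu}(Y),\quad \gamma=Eg,\quad
h=-\sum p_i\log p_i,\quad \chi=-\sum p_i\log\rho_i .
\]
Since $P[\omega_1=i\mid Y]=p_i(dS_i\nu/d\nu)(Y)$, we have $g\le-\log p_{\omega_1}$, and $\gamma$ is the mutual information of $\omega_1$ and $Y$. Feng and Hu \cite[Theorem 2.8]{FH} proved that
\begin{equation}\label{fh}
\lim_{r\to0}\frac{\log\nu(B(Y,r))}{\log r}=D:=\frac\gamma\chi\quad\text{a.s.}
\end{equation}
Thus $D\le\min(d,h/\chi)$, and $D=h/\chi$ exactly when $g=-\log p_{\omega_1}$ a.s. Call the system \emph{lattice} if $g+u\circ\sigma-u\in b\mathbb Z$ a.s.\ for some $b>0$ and some measurable function $u$ of $\omega$.

\subsection{General LLN results}

The first two theorems also hold along any subsequence of the integers.

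\begin{theo}[General LLN]\label{gen}
(i) Suppose $M_n(X_1)\Rightarrow M$, and let $1\le q<\infty$. If $\xi$ is approximately stable on $\Po_M$ and the variables $|\xi(\Y_n)|^q$ are uniformly integrable, then
\[
n^{-1}H_n^\xi\to E[\xi_\infty(\Po_M)]\quad\text{in }L^q .
\]
(ii) Conversely, if $n^{-1}H_n^\xi$ converges in probability for every bounded continuous function $\xi$ of a counting measure, then $M_n(X_1)$ converges in distribution.
\end{theo}

Call a measure \emph{regular} if it has infinite mass and vanishes on every sphere.

\begin{theo}\label{graph}
Suppose $M_n(X_1)\Rightarrow M$, where $M$ is almost surely regular. Let $G_\infty=G(\Po_M\cup\{0\})$, and let $C_0$ be its component containing $0$. Then, in every $L^q$ with $q<\infty$,
\[
n^{-1}K^G(\X_n)\to E[1/|C_0|],\qquad n^{-1}V^G_\psi(\X_n)\to E[\psi(0;G_\infty)],
\]
and, for bounded continuous $\phi$,
\[
\frac1n\sum_{i=1}^n\ \sum_{e\in G(\X_n),\,e\ni X_i}\phi\Big(\frac{|e|}{r_n(X_i)}\Big)
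\to E\sum_{e\in G_\infty,\,e\ni0}\phi(|e|).
\]
\end{theo}

\begin{theo}\label{ss}
For every self-similar measure $\nu$ there is an almost surely regular random measure $M$ with the following property. Let $\mu$ be any law with $\mu\ll\nu$, and let $1\le q<\infty$. Let $\xi$ be invariant under similarities and almost surely stable at $\Po_M$, with $|\xi(X_1;\X_n)|^q$ uniformly integrable. Put $c=E[\xi_\infty(\Po_M)]$.
\begin{enumerate}
\item[(i)] With no further assumption,
\[
\frac1{\log(N/m)}\sum_{m<n\le N}\frac1n\cdot\frac{H_n^\xi}{n}\to c\quad\text{in }L^q\text{ as }N/m\to\infty .
\]
\item[(ii)] If the system is not lattice, then $n^{-1}H_n^\xi\to c$ in $L^q$ along a set of integers of logarithmic density one, which does not depend on $\xi$.
\item[(iii)] If $D=h/\chi$ and the $p_i$ are not all integer powers of one number, then $n^{-1}H_n^\xi\to c$ in $L^q$ along all integers.
\item[(iv)] If $D=d$, then $n^{-1}H_n^\xi\to c$ in $L^q$ along all integers. Here $M$ is a constant multiple of Lebesgue measure, so $c=E[\xi_\infty(\Po_1)]$.
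\end{enumerate}
The same statements hold for $K^G(\X_n)$ and $V_\psi^G(\X_n)$, with the limits given in Theorem \ref{graph}.
\end{theo}

\emph{Remarks.}

(a) Theorem \ref{gen} contains Theorem \ref{old}, although the latter assumes no continuity. In that setting $M=f(X_1)\Leb$, and the coupling in \cite[Section 3]{PY} shows that $\Y_n\cap B(0,R)$ converges in total variation. Stabilization approximates both $\xi(\Y_n)$ and $\xi_\infty(\Po_M)$ in probability by one measurable function of the points in a large ball. Lusin's theorem replaces this function by a continuous one, so $\xi$ is approximately stable.

(b) The limit in Theorem \ref{ss} does not depend on $d\mu/d\nu$. This extends the observation in \cite{PY} that scale-invariant limits do not depend on the density.

(c) Some arithmetic hypothesis is necessary in (ii) and (iii); see application (e). We do not know whether the exceptional set in (ii) can be removed when $D<\min(d,h/\chi)$.

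\subsection{Applications}

(a) \emph{An arbitrary singular component.} Let $f$ be the density of the absolutely continuous part of $\mu$, and let $r_n=n^{-1/d}$. Suppose $\xi$ is almost surely stable at each $\Po_\tau$ and $|\xi(\Y_n)|^q$ is uniformly integrable. Suppose also that, for some $k$, the score tends to zero uniformly as the distance to the $k$th nearest neighbor does. Then (\ref{py}) holds, whatever the singular part.

Indeed, by differentiation of measures \cite[Chapter 2]{Ma}, there is a set $A$ with $\mu|_A=f\Leb$ on which $M_n(x)\to f(x)\Leb$. The proof of Theorem \ref{gen}, conditioned on $X_1,X_2\in A$, gives (\ref{py}) for the sum over points of $A$. At $\mu$-almost every $x\notin A$ we have $r^{-d}\mu(B(x,r))\to\infty$. Hence $\xi(\Y_n)\mathbf 1\{X_1\notin A\}\to0$ in probability, and so in $L^q$.

\medskip
(b) \emph{Rectifiable laws.} Let $\mu=\sum_{m=1}^df_m\mathcal H^m|_{E_m}$, where the $E_m$ are disjoint countably $m$-rectifiable Borel sets. Put $r_n=n^{-1/m}$ on $E_m$. At $\mu$-almost every $x\in E_m$ there is an approximate tangent plane $T_x$, and $M_n(x)\to f_m(x)\mathcal H^m|_{T_x}$ \cite[Chapters 2 and 16]{Ma}. This limit is regular, so Theorems \ref{gen} and \ref{graph} apply. This extends the weak law of \cite{PY2} to non-smooth supports of mixed dimension.

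\medskip
(c) \emph{Full dimension.} The Bernoulli convolution, the law of $\sum_k\pm\theta^k$, has $D=1$ for every transcendental $\theta\in(1/2,1)$ \cite{Va}. Part (iv) applies to it and to its Cartesian powers, whether or not they have densities.

For a singular example, give equal weights to the maps $x/3$, $(x+1)/3$ and $(x+\sqrt2)/3$. The support of $\nu$ is Lebesgue null \cite{Ke}, but $D=1$ \cite{Ho}. Thus the MST on a sample from $\nu\times\nu$ has the same limiting degree frequencies as on a uniform sample from the square.

\medskip
(d) \emph{Overlapping systems on the line.} For $d=1$, Hochman \cite{Ho} proved that $D=\min(1,h/\chi)$ if the maps have algebraic coefficients and generate a free semigroup. For these systems, (iii) and (iv) give convergence along all integers unless $D<1$ and the weights are powers of one number. The dimension formula announced in \cite{OA} would remove the algebraic assumption.

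\medskip
(e) \emph{Cantor laws.} Give the maps $x/3$ and $(x+2)/3$ the weights $p$ and $1-p$. Let $\mu=\nu$, and let $G$ be the nearest neighbor graph. Its components correspond to pairs of mutual nearest neighbors. These in turn correspond to construction intervals having exactly one sample point in each of their two subintervals. Hence, with $P_j=p_{\omega_1}\cdots p_{\omega_j}$,
\[
n^{-1}EK^G(\X_n)=p(1-p)\sum_{j\ge0}E[(n-1)P_j(1-P_j)^{n-2}].
\]
If $\log p/\log(1-p)$ is irrational, the key renewal theorem identifies the limit in (iii) as $p(1-p)/h$. If $p=1/2$, the mean is
\[
\tfrac14\sum_{j\in\mathbb Z}n2^{-j}\exp(-n2^{-j})+o(1).
\]
This periodic function of $\log_2n$, familiar from digital searching \cite{Kn}, has the non-zero Fourier coefficients $\Gamma(1-2\pi il/\log2)/(4\log2)$, $l\in\mathbb Z$. So $n^{-1}K^G(\X_n)$ has no limit in probability, and the weak law cannot hold for all $\mu$.

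\section{Proofs}

The first proof combines the two-point argument of \cite{PY} with the standard Laplace functional approach to Cox limits \cite{Ka}.

\medskip
\emph{Proof of Theorem \ref{gen}.} (i) Let $v_1,v_2\ge0$ be continuous and supported in $B(0,R)$, and put $u_i=1-e^{-v_i}$. The balls $B(X_i,Rr_n(X_i))$, $i=1,2$, meet with probability at most $2E[n^{-1}M_n(X_1)(B(0,2R))]$. This tends to zero by tightness and bounded convergence. When the balls are disjoint,
\[
E[\exp(-\Y_{n,1}v_1-\Y_{n,2}v_2)\mid X_1,X_2]=(1-z/n)^{n-2},
\]
where $z=M_n(X_1)u_1+M_n(X_2)u_2$. The right side is $e^{-z}+o(1)$, uniformly for $z\in[0,n]$. Hence $(\Y_{n,1},\Y_{n,2})$ converges in distribution to two independent copies of $\Po_M$.

Apply the mapping theorem to the approximating scores $\eta$ and let $\eps\to0$. This shows that $(\xi(\Y_{n,1}),\xi(\Y_{n,2}))$ converges to two independent copies of $\xi_\infty(\Po_M)$. For bounded $\xi$, exchangeability now shows that the mean of $n^{-1}H_n^\xi$ has the stated limit and that its variance tends to zero. For general $\xi$, truncate at $\pm J$. The error in $L^q$ is at most $\|(|\xi(\Y_n)|-J)^+\|_q$, which is uniformly small for large $J$. The limit $\xi_\infty(\Po_M)$ is integrable by Fatou's lemma.

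(ii) The means $E\xi(\Y_n)$ converge for all bounded continuous $\xi$. By weak sequential completeness \cite[Theorem 8.7.1]{Bo}, $\Y_n\Rightarrow\Y$ for some point process $\Y$. The one-point version of the calculation above needs no tightness, and gives
\[
E\exp(-sM_n(X_1)u)\to E\exp(\Y\log(1-su)),\qquad 0\le s\le1,
\]
for compactly supported continuous $u$ with $0\le u<1$. The right side tends to $1$ as $s\downarrow0$, so $M_n(X_1)$ is tight. By analyticity in $s$, all its subsequential limits have the same Laplace functional. \qed

\emph{Proof of Theorem \ref{graph}.} Both graphs have degrees bounded in terms of $d$ and $k$, as one sees by covering $\R^d$ with cones of angular diameter less than $\pi/3$. Fix integers $J,L$. For a pair $x,y$ write $\delta=|x-y|$.

For the neighbors graph, say that $x$ \emph{proposes} $y$ if at most $k$ points, including $x$, lie at distance less than $\delta$ from $x$. Say that $x$ \emph{certifies} $y$ if $B(x,\delta)$ contains at most $k+1$ points.

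For the MST, say that $x$ proposes $y$ if the component of $x$ under links shorter than $\delta$ has at most $J$ points and omits $y$. Say that $x$ certifies $y$ if its component under links of length at most $\delta$, other than $\{x,y\}$, has at most $L$ points and omits $y$.

Let $G_L$ consist of the pairs in which one point certifies the other and each of $B(x,\delta)$, $B(y,\delta)$ contains at most $L$ points. Then $G_L\subset G$; for the MST, a certified pair is the unique shortest link across a cut.

All but at most $n/J$ edges of $G(\X_n)$ are proposed by an endpoint. For the MST, insert its edges in order of length. An edge proposed by neither endpoint merges two components with more than $J$ points each. Such a merger reduces the number of large components. That number increases only when two small components form a large one, which happens at most $n/J$ times.

Let $\zeta_{J,L}(x;\X)$ indicate that $x$ proposes a pair outside $G_L$. Let $H$ be one of the three statistics in the theorem, and let $\xi_L$ be the corresponding bounded score for $G_L$. For components, this is the reciprocal of the component size. Deleting an edge changes each statistic by a bounded amount, so
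\begin{equation}\label{sand}
|H-H_n^{\xi_L}|\le C\big(n/J+H_n^{\zeta_{J,L}}\big),
\end{equation}
with $C$ independent of $J$ and $L$.

Since $M$ is regular, $\Po_M\cup\{0\}$ is almost surely infinite with distinct interpoint distances. On such a set, the proposals and $G_L$-edges at a point are determined by finitely many strict inequalities between distances in a bounded region. Hence $\zeta_{J,L}$ and $\xi_L$ are stable there. (If the component of $0$ is infinite, each finite connected part of it persists under perturbation, so the reciprocal size tends to zero.)

As $L\to\infty$, the graphs $G_L$ on this set increase to $G_\infty$ and eventually contain all proposals of $0$. Apply Theorem \ref{gen} to the two sums in (\ref{sand}), then let $L\to\infty$ and $J\to\infty$. \qed

We turn to Theorem \ref{ss}. Normalize the support $\K$ of $\nu$ to have diameter $1$. Let $\K^*$ be its closed $\sqrt d$-neighborhood, and let $\rho_*=\min\rho_i$. For a word $w$, write $S_w,\rho_w,p_w$ for the corresponding composition and products. Constants $C$ may depend on the system.

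Put $\kappa(z)=(1-|z|)^+$ and
\[
m_\Lambda(y,r)=\int\kappa((z-y)/r)\,\Lambda(dz).
\]
This lies between $\frac12\Lambda(B(y,r/2))$ and $\Lambda(B(y,r))$. It is continuous in $r$, and strictly increasing where positive. If $\Lambda$ is non-atomic with mass greater than $1$, let $[\Lambda]$ be its unique dilate $\Lambda(r\,\cdot)$ with $[\Lambda]\kappa=1$. The map $\Lambda\mapsto[\Lambda]$ is continuous at every such measure. For $\tau>0$ define $R_\tau(y)$ and $\Lambda_\tau(y)$ by
\[
m_\nu(y,R_\tau(y))=e^{-\tau},\qquad \Lambda_\tau(y)=[e^\tau\nu(y+\cdot)].
\]
As $\tau\to\infty$, $R_\tau\to0$ uniformly on $\K$.

\begin{lemm}\label{tight}
The measures $\Lambda_\tau(Y)$, $\tau\ge1$, are tight. Every vague limit of $\Lambda_{\tau_j}(y_j)$, with $y_j\in\K$ and $\tau_j\to\infty$, is regular. Also $D>0$, and
\begin{equation}\label{lip}
0\le\log\frac{R_\tau(y)}{R_{\tau+s}(y)}\le C(1+s)\qquad(y\in\K,\ \tau\ge1,\ s\ge0).
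\end{equation}
\end{lemm}

\emph{Proof.} If $\nu$ had atoms, the finite set of heaviest atoms would be closed under all $S_i^{-1}$, and so would be a common fixed point. Next suppose that $j$ is the least dimension of a sphere, within an affine subspace, having positive mass. Distinct $j$-spheres meet in null sets, so the maximal mass is attained by finitely many of them. This family is closed under the expansions $S_i^{-1}$, which is impossible. Thus $\nu$ vanishes on spheres.

Let $\beta(\delta)$ be the supremum of the masses of $\delta$-neighborhoods of spheres with radius in $[0,1/\rho_*]$. By compactness, $\beta(\delta)\to0$ as $\delta\to0$. For $r<1$, let $\mathcal W_r$ be the set of words at which $\rho_w$ first falls to $r$ or below. Then $\nu=\sum_{\mathcal W_r}p_wS_w\nu$. Let $\Sigma$ be a sphere with center $x$ and radius in $[0,r]$, and let $\delta\le1$. Every $S_w\K$ meeting the $\delta r$-neighborhood $\Sigma^{\delta r}$ lies in $B(x,3r)$. Therefore
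\begin{equation}\label{sphere}
\nu(\Sigma^{\delta r})\le\beta(\delta/\rho_*)\,\nu(B(x,3r)).
\end{equation}
Taking radius zero gives $\nu(B(x,r/C))\le\frac12\nu(B(x,r))$ for $r\le1$. Iteration gives (\ref{lip}), $D>0$, and infinite mass for the limits. By (\ref{sphere}), the limits vanish on spheres.

For tightness, call a dyadic cube of side less than $1$ \emph{$t$-heavy} if its mass is at least $t$. We claim that there are at most $C/t$ such cubes, counting all generations.

Given one, $Q$, of side $r$, let $\nu_Q\le\nu$ be the sum of $p_wS_w\nu$ over those $w\in\mathcal W_r$ for which $S_w\K$ meets $Q$. It has mass at least $t$ and is carried by $Q$ and its neighbors. One of these cubes, $Q'$, holds a fraction at least $3^{-d}$ of $\nu_Q$. Fix $j$ with $\beta(\sqrt d\,2^{-j}/\rho_*)\le3^{-d}/2$. No $j$th-generation descendant of $Q'$ holds more than half of $\nu_Q(Q')$. So two such descendants are $c_0t$-heavy, where $c_0=2^{-jd-1}3^{-d}$.

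The forest of $c_0t$-heavy cubes therefore branches within $j$ generations of $Q'$. This forest is finite and has at most $1/(c_0t)$ leaves, hence at most that many branch vertices. Each branch vertex arises from boundedly many $Q$. This proves the claim.

Now let $t=e^{-\tau}$ with $\tau$ large, and suppose $\Lambda_\tau(y)(B(0,R))>J$. The dyadic cube containing $y$ with diameter in $[R_\tau(y)/4,R_\tau(y)/2)$ has mass at most $2t$. Within $C_R$ side lengths of it lies a $(Jt/C_R)$-heavy cube of the same generation. By the claim, the set of such $y$ has mass at most $C_R'/J$. \qed

From now on, $\Phi$ is a bounded continuous function of a Radon measure, invariant under orthogonal maps. Put $F(y,\tau)=\Phi(\Lambda_{\max(\tau,1)}(y))$ and $Y_k=Y\circ\sigma^k$, and let $g_k=\sum_{j<k}g\circ\sigma^j$. By the chain rule,
\[
e^{g_k}=\frac{dS_{\omega_1\cdots\omega_k}\nu}{d\nu}(Y),
\]
and $g_k/k\to\gamma>0$ almost surely. For $\mu=f\nu$ define
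\[
a_f(\tau)=E[f(Y)F(Y,\tau+\log f(Y))],
\]
reading terms with $f=0$ as zero. Write $a=a_1$.

\begin{lemm}\label{dens}
Let $X$ have law $\mu=f\nu$. As $\tau\to\infty$, the measures $[e^\tau\mu(X+\cdot)]$ are tight and
\[
E\Phi([e^\tau\mu(X+\cdot)])=a_f(\tau)+o(1).
\]
For each $k$ and each real random variable $s$,
\begin{gather}
F(Y_k,\tau+s)-F(Y,\tau+s+g_k)\to0\quad\text{in probability},\label{coc}\\
\lim_{\delta\to0}\limsup_{\tau\to\infty}E\sup_{|u|\le\delta}|F(Y,\tau+s+u)-F(Y,\tau+s)|=0 .\label{equi}
\end{gather}
In particular $a_f$ is uniformly continuous on $[0,\infty)$.
\end{lemm}

\emph{Proof.} We have $\Lambda_{\tau+s}=[e^s\Lambda_\tau]$, and $(s,\Lambda)\mapsto[e^s\Lambda]$ is continuous wherever $\Lambda$ is regular. Lemma \ref{tight} and the mapping theorem give (\ref{equi}).

By absolute continuity, $\Lambda_\tau(X)$ is also tight with regular limits. The Lebesgue--Besicovitch theorem gives $\int_{B(X,r)}|f-f(X)|\,d\nu=o(\nu(B(X,r)))$ almost surely. Hence
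\[
e^\tau\mu(X+R_\tau(X)\,\cdot)-f(X)\Lambda_\tau(X)\to0
\]
in probability, in total variation on each ball. The same continuity gives the asserted tightness and
\[
\Phi([e^{\tau+s}\mu(X+\cdot)])-F(X,\tau+s+\log f(X))\to0
\]
in probability, locally uniformly in $s$.

For (\ref{coc}), condition on $\omega_1\cdots\omega_k=w$ and take $\mu=S_w\nu$. The measure $(S_w\nu)(Y+\cdot)$ is the image of $\nu(Y_k+\cdot)$ under a dilation and an orthogonal map. \qed

The next lemma says that two measures with the same rate of mass decay have the same magnifications at most scales. This principle comes from \cite{BKPW}, building on the local entropy averages of \cite{HS}. We prove the form we need using Hellinger affinities. Quantities may depend on a parameter $T$, and $U=o_P(L)$ means that
\[
\lim_{L\to\infty}\limsup_{T\to\infty}P[|U|>\eps L]=0\quad\text{for every }\eps>0.
\]
Other limits in the lemma are taken in the same order. Put $\lambda=D\log2$.

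\begin{lemm}\label{comp}
Let $Y'$ have law $\nu$. Let $\nu'=\nu'_T$ be a random non-atomic Radon measure independent of $Y'$, with support containing $\K$, total mass greater than $1$, and $\nu'(\K^*)\le1$. Put $\ell'(k)=-\log m_{\nu'}(Y',2^{-k})$. Then $\ell'(L)\ge\lambda L-o_P(L)$. If $\ell'(L)=\lambda L+o_P(L)$, then
\[
\int_0^W\Phi([e^\tau\nu'(Y'+\cdot)])\,d\tau=\int_0^WF(Y',\tau)\,d\tau+o_P(W).
\]
\end{lemm}

\emph{Proof.} Define $\ell$ in the same way from $\nu$. By (\ref{fh}), $\ell(k)/k\to\lambda$ almost surely. Translate the dyadic grid by an independent uniform vector in $[0,1)^d$, and let $Q_k$ be its cube of side $2^{-k}$ containing $Y'$. Then $Q_k\subset B(Y',\sqrt d\,2^{-k})$ and
\begin{equation}\label{grid}
P[B(Y',\delta2^{-k})\not\subset Q_k]\le2d\delta .
\end{equation}
In particular $\log\nu(Q_L)=-\lambda L+o_P(L)$.

The ratios $Z_k=\nu'(Q_k)/\nu(Q_k)$ form a positive supermartingale for the filtration generated by $\nu'$, the grid and $Q_k$. Also $EZ_0\le E\nu'(\K^*)\le1$. Markov's inequality and (\ref{grid}) give the first assertion. Under the additional hypothesis, (\ref{grid}) also gives $\log Z_L=o_P(L)$.

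Fix $j$, and put
\[
\alpha_k=\sum_Q\sqrt{\nu(Q\mid Q_k)\,\nu'(Q\mid Q_k)}\le1,
\]
summing over the descendants of $Q_k$ that are $2j$ generations below it. This is the conditional mean of $\sqrt{Z_{k+2j}/Z_k}$. For each $0\le i<2j$, therefore,
\[
\sqrt{Z_{i+2jm}}\Big/\prod_{l<m}\alpha_{i+2jl},\qquad m\ge0,
\]
is a martingale of mean at most $1$. Apply Markov's inequality, take logarithms and sum over $i$. This gives
\begin{equation}\label{hell}
\sum_{k<L}(1-\alpha_k)=o_P(L).
\end{equation}

Let $k$ be independent and uniform on $\{0,\ldots,L-1\}$, and set
\[
A_k=e^{\ell(k)}\nu(Y'+2^{-k}\cdot),\qquad A'_k=e^{\ell'(k)}\nu'(Y'+2^{-k}\cdot).
\]
Partitioning space into cubes of diameter $r$ shows that
\begin{equation}\label{doub}
E[\nu(B(Y',Rr))/\nu(B(Y',r))]\le C_R\qquad(r>0).
\end{equation}
Thus the $A_k$ are tight. Their limits are regular by Lemma \ref{tight}.

We claim that $A_ku-A'_ku\to0$ in probability for each Lipschitz $u$ supported in a ball $B(0,R)$. For $k\ge j$ put $A''_k=e^{\ell(k)}Z_{k-j}^{-1}\nu'(Y'+2^{-k}\cdot)$. The measures $A_k$ and $A''_k$ give the same mass to the rescaled cube $Q_{k-j}$, and this mass is tight for fixed $j$. By (\ref{hell}), the sum of $|A_k(Q)-A''_k(Q)|$ over its subcubes of side $2^{-j}$ tends to zero in probability. By (\ref{grid}), outside an event of probability at most $2dR2^{-j}$,
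\[
|A_ku-A''_ku|\le C_u2^{-j}A_k(B(0,R+\sqrt d))+o_P(1).
\]
This applies also to $u=\kappa$. Since $A_k\kappa=1$ and $A'_k=A''_k/(A''_k\kappa)$, letting $j\to\infty$ proves the claim.

For $A$ with $A\kappa=1$, put
\[
b(A)=-\log m_A(0,\tfrac12),\qquad \Psi(A)=\int_0^{b(A)}\Phi([e^sA])\,ds .
\]
Both are continuous at non-atomic $A$ with $b(A)<\infty$. By (\ref{doub}), $Ee^{b(A_k)}\le C$. The claim thus shows that, for all but $o_P(L)$ indices $k<L$,
\[
|b(A_k)-b(A'_k)|+|\Psi(A_k)-\Psi(A'_k)|\le\eps .
\]
The sum of $b(A_k)$ over the exceptional indices is $o_P(L)$, by uniform integrability. Moreover $\ell'(0)\ge0$, so
\[
\sum_{k<L}b(A'_k)=\ell'(L)-\ell'(0)\le\sum_{k<L}b(A_k)+o_P(L).
\]
Hence the sum of $b(A'_k)$ over the exceptional indices is at most $\eps L+o_P(L)$. Since $|\Psi|\le\|\Phi\|_\infty b$ and $\eps$ is arbitrary,
\[
\sum_{k<L}\Psi(A'_k)=\sum_{k<L}\Psi(A_k)+o_P(L).
\]
The left side is the integral of $\Phi([e^\tau\nu'(Y'+\cdot)])$ over $[\ell'(0),\ell'(L)]$. The right-hand sum is the corresponding integral for $\nu$. Both intervals differ from $[0,\lambda L]$ by length $o_P(L)$; for the lower endpoint use $\ell'(0)\le\ell'(\lfloor\eps L\rfloor)$. Take $L=\lfloor W/\lambda\rfloor$. \qed

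\begin{prop}\label{win}
There is an almost surely regular random measure $M$, with orthogonally invariant law, such that for every $\Phi$ and every probability density $f$ with respect to $\nu$,
\[
\lim_{W\to\infty}\limsup_{T\to\infty}\Big|\frac1W\int_T^{T+W}a_f(\tau)\,d\tau-E\Phi(M)\Big|=0 .
\]
If $D=d$, then $M=[\Leb]$.
\end{prop}

\emph{Proof.} Let $w$ be the shortest prefix of $\omega$ with $\nu(S_w\K^*)\le e^{-T}$. Its length is a bounded stopping time. It tends to infinity uniformly with $T$, since $p_w\le e^{-T}$. Minimality and (\ref{lip}) give $\rho_w\le R_T(Y)\le C\rho_w$.

The point $Y'=S_w^{-1}Y$ has law $\nu$ and is independent of $w$. So Lemma \ref{comp} applies to $\nu'=e^T\nu(S_w\,\cdot)$. Here
\[
\Phi([e^\tau\nu'(Y'+\cdot)])=F(Y,T+\tau),\qquad R_{T+\ell'(L)}(Y)=\rho_w2^{-L}.
\]
Put $\Delta=\log(R_T(Y)/R_{T+W}(Y))$. The first assertion of the lemma gives
\begin{equation}\label{up}
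\Delta\le W/D+o_P(W).
\end{equation}

To obtain the reverse inequality, fix $k$, let $v=\omega_1\cdots\omega_k$, and put
\[
g_{k,T}=\log\frac{m_{S_v\nu}(Y,R_T(Y))}{m_\nu(Y,R_T(Y))}.
\]
Then $g_{k,T}\le-\log p_v\le Ck$, and $g_{k,T}\to g_k$ almost surely by differentiation. Also
\[
R_T(Y)=\rho_vR_{T-g_{k,T}}(Y_k).
\]
Since $Y$ and $Y_k$ have the same law and $\log R_T$ is bounded on $\K$, we obtain the exact identity
\[
E\log\frac{R_{T-g_{k,T}}(Y_k)}{R_T(Y_k)}=k\chi .
\]
Take $k=\lfloor W/(\gamma+\eps)\rfloor$. For large $T$, monotonicity and (\ref{lip}) give
\[
k\chi\le E\log\frac{R_{T-W}(Y)}{R_T(Y)}+C(1+k)P[g_{k,T}>W].
\]
The probability has upper limit at most $P[g_k\ge W]$, which tends to zero as $W\to\infty$. Since $D=\gamma/\chi$, it follows that $\liminf_TE\Delta\ge W/D-o(W)$. Together with (\ref{up}) and $0\le\Delta\le C(1+W)$, this forces $\Delta=W/D+o_P(W)$. Equivalently, $\ell'(L)=\lambda L+o_P(L)$.

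Lemma \ref{comp} now yields
\[
\int_T^{T+W}F(Y,\tau)\,d\tau=\int_0^WF(Y',\tau)\,d\tau+o_P(W).
\]
On $\{f(Y)>0\}$, shifting $\tau$ by $\log f(Y)$ on the left costs $o_P(W)$. Multiply by $f(Y)$ and take expectations. By martingale convergence, $E|f(Y)-E[f(Y)\mid w]|\to0$ as $T\to\infty$, while $Y'$ is independent of $w$. Thus
\begin{equation}\label{cauchy}
\lim_{W\to\infty}\limsup_{T\to\infty}\frac1W\Big|\int_T^{T+W}a_f-\int_0^Wa\Big|=0 .
\end{equation}

Take $f=1$ and divide a long interval into pieces of length $W$. Then (\ref{cauchy}) shows that $W^{-1}\int_0^Wa$ is Cauchy. Choose a subsequential limit of $\Lambda_\tau(Y)$, with $\tau$ uniform on $[1,W]$, and apply an independent uniform orthogonal map to obtain $M$. By Lemma \ref{tight}, $M$ exists and is regular, and the Cauchy limit is $E\Phi(M)$.

If $D=d$, a small constant multiple of $\Leb$ satisfies all the hypotheses on $\nu'$ in Lemma \ref{comp}. Hence $E\Phi(M)=\Phi([\Leb])$ for every $\Phi$, so $M=[\Leb]$. \qed

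\emph{Proof of Theorem \ref{ss}.} By truncation we may assume that $\xi$ is bounded. It then suffices to prove convergence in $L^1$. The graph statements follow from those for scores by (\ref{sand}), since the scores used there for $K^G$ and $V_\psi^G$ are similarity invariant. For $n\ge2$ choose $r_n$ so that $M_n(x)=[n\mu(x+\cdot)]$. By Lemma \ref{dens}, $M_n(X_1)$ is tight and $E\Phi(M_n(X_1))=a_f(\log n)+o(1)$.

\emph{Part (i).} Choose $n\in(m,N]$ at random with weights proportional to $1/n$, and apply an independent uniform orthogonal map. By Proposition \ref{win}, the resulting measures $M_n(X_1)$ converge in distribution to $M$. By Laplace functionals, the resulting $\Y_n$ converge to $\Po_M$.

Choose a bounded continuous $\eta$ with $E|\xi_\infty(\Po_M)-\eta(\Po_M)|<\eps$. By averaging, we may take it orthogonally invariant. By the mapping theorem, the logarithmic average of $E|\xi(\Y_n)-\eta(\Y_n)|$ is eventually below $\eps$, and that of $E\eta(\Y_n)$ tends to $E\eta(\Po_M)$. Tightness and Theorem \ref{gen}, applied along subsequences, give $n^{-1}H_n^\eta-E\eta(\Y_n)\to0$ in $L^1$. This proves (i).

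For the remaining parts, it suffices to show that $a_f(\log n)\to E\Phi(M)$ for every $\Phi$, along the integers in question. Indeed, every subsequential limit of $M_n(X_1)$ then has the law of $M$ after a uniform orthogonal map, and Theorem \ref{gen} applies.

\emph{Part (ii).} Subtract a constant so that $E\Phi(M)=0$. From any sequence $W\to\infty$, the Arzel\`a--Ascoli and Bochner theorems give a subsequence and a finite measure $\pi$ such that
\[
\frac1W\int_0^Wa_f(\tau)a_f(\tau+s)\,d\tau\to\int e^{i\theta s}\,\pi(d\theta)\qquad(s\in\R).
\]
For each $V>0$, $\pi(\{0\})$ is at most the limiting mean square of $V^{-1}\int_\tau^{\tau+V}a_f$. So $\pi(\{0\})=0$ by Proposition \ref{win}.

Put $s_k=g_k+\log f(Y_k)$. By stationarity and (\ref{coc}), for each $J$,
\[
a_f(\tau)=E\Big[\frac1J\sum_{k<J}f(Y_k)F(Y,\tau+s_k)\Big]+o(1).
\]
Multiply by $a_f(\tau)$, average over $[0,W]$, and substitute $\tau-s_k$ for $\tau$ in the $k$th term. Cauchy--Schwarz and dominated convergence give
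\[
\pi(\R)\le\|\Phi\|_\infty\,E\Big(\int|U_J(\theta)|^2\pi(d\theta)\Big)^{1/2},
\qquad U_J(\theta)=\frac1J\sum_{k<J}f(Y_k)e^{i\theta s_k}.
\]
Now $|U_J|\le J^{-1}\sum_{k<J}f(Y_k)$, which has mean $1$. A second use of Cauchy--Schwarz gives
\begin{equation}\label{spec}
\pi(\R)^2\le\|\Phi\|_\infty^2\int E|U_J(\theta)|\,\pi(d\theta).
\end{equation}

The variable $U_J(\theta)$ is an ergodic average of $f(Y)^{1+i\theta}$ under $u\mapsto e^{i\theta g}\,u\circ\sigma$, an isometry of both $L^1$ and $L^2$. A non-zero fixed vector has constant modulus, by ergodicity. If $\theta\ne0$, its argument would show that the system is lattice. Hence the mean ergodic theorem and the density of $L^2$ in $L^1$ give $E|U_J(\theta)|\to0$ for every $\theta\ne0$. By (\ref{spec}), $\pi=0$.

Thus $W^{-1}\int_0^Wa_f^2\to0$. By uniform continuity, $a_f(\log n)\to0$ along a set of logarithmic density one. A diagonal argument gives one such set for the orthogonal averages of a countable convergence-determining family, and hence for all $\Phi$.

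\emph{Part (iii).} Here $g=-\log p_{\omega_1}$ is independent of $Y_1$. Taking $s=-g$ in (\ref{coc}) gives
\[
a(\tau)=\sum_ip_i\,a(\tau+\log p_i)+o(1).
\]
The translates $a(T+\cdot)$, $T\to\infty$, are precompact for locally uniform convergence. Every limit is a bounded continuous solution of $u(t)=\sum p_iu(t+\log p_i)$. By the Choquet--Deny theorem \cite{CD}, each $\log p_i$ is a period of $u$. These periods generate a dense group, so $u$ is constant. Proposition \ref{win} identifies the constant, and $a(\tau)\to E\Phi(M)$.

For general $f$, let $f_k=E[f(Y)\mid\omega_1,\ldots,\omega_k]$. The pair $(f_k,g_k)$ is independent of $Y_k$, so (\ref{coc}) gives
\[
E[f_kF(Y,\tau+\log f_k)]=E[f_k\,a(\tau+\log f_k-g_k)]+o(1)\to E\Phi(M).
\]
Since $f_k\to f(Y)$ in $L^1$, (\ref{equi}) gives the same limit for $a_f$.

\emph{Part (iv).} Choose $0\le\Phi\le1$ vanishing only at $[\Leb]$, so that $E\Phi(M)=0$. By (\ref{coc}), for each $J$,
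\[
\int_T^{T+1}a=\frac1J\sum_{k<J}E\int_{T+g_k}^{T+g_k+1}F(Y,\tau)\,d\tau+o(1).
\]
Fix $L$. Call $k$ \emph{good} if $|g_k|\le2\gamma J$ and $g_j-g_k>1$ for all $j\ge k+L$. Each point lies in at most $L$ of the integration intervals with good index. Since $g_k/k\to\gamma>0$, the expected proportion of other indices is at most $\eps_L+o(1)$ as $J\to\infty$, where
\[
\eps_L=P[g_j\le1\text{ for some }j\ge L]\to0\qquad(L\to\infty).
\]
Therefore
\[
\limsup_T\int_T^{T+1}a\le\eps_L+o(1)+\frac LJ\limsup_T\int_{T-2\gamma J}^{T+2\gamma J+1}a .
\]
The last term vanishes as $J\to\infty$, by Proposition \ref{win}. Now let $L\to\infty$. Since $a$ is non-negative and uniformly continuous, $a(T)\to0$. Hence $\Lambda_T(Y)\to[\Leb]$ in probability. Finally $[e^s\Leb]=[\Leb]$ for every $s$, so $a_f(\tau)\to\Phi([\Leb])$ for every $f$ and every $\Phi$. \qed

\end{document}
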